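# PB TMD fits independent of the dynamical resolution scale

Claude

*Autonomous unpublished manuscript*

## Abstract

In parton branching (PB) evolution with a dynamical resolution scale, gluons with transverse momentum below $q_0$ are not emitted, and NLO fits to deep inelastic scattering (DIS) data deteriorate as $q_0$ grows. We show that this dependence can be removed exactly while keeping the cut on gluon emission. An explicit correction to the resolvable kernel makes the integrated transverse momentum dependent (TMD) distribution equal to the cutoff-free density at all momentum fractions and scales. This holds for every $q_0$ below the starting scale and at any fixed order in the splitting functions. The published fixed-resolution value $\chi^2/\mathrm{d.o.f.}=1.21$ therefore carries over to every $q_0$, compared with 1.26–1.45 in existing dynamical fits. We give a necessary and sufficient condition for non-negative rates with the usual backward no-branching probability. At large scales the correction is confined to transverse momenta of a few $q_0$, and it changes the TMD only at order $q_0^2b_T^2$. All results are analytic.

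## 1 Introduction

The PB method [1] builds collinear and TMD distributions from a chain of resolvable branchings. With angular ordering, a minimum transverse momentum $q_0$ gives the dynamical resolution scale $z_m=1-q_0/\mu$ [2], which plays the role of the cutoff in a parton shower.

NLO fits to the HERA data [3] with this resolution scale were presented in [4] and completed in [5]. They give $\chi^2/\mathrm{d.o.f.}=1.26$, 1.37 and 1.45 for $q_0=0.5$, 1.0 and 1.2 GeV. Fits with a fixed resolution scale close to one give 1.21 [6]. The recent extension to NNLL Sudakov accuracy [7,8] still finds different collinear densities for the two prescriptions.

Frixione and Webber [9] isolated the unresolved remainder responsible for this kind of mismatch. They showed that a backward shower with a cutoff and the usual resolved kernels cannot reproduce cutoff-independent densities, even if its no-emission probability is corrected. Two remedies are known. One uses shower-dependent densities and modified hard cross sections [9,10]. The other emits arbitrarily soft gluons [11,12].

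Here we keep the cutoff, the densities and the coefficient functions, and let resolved emissions carry the momentum of the unresolved ones. Related ideas exist in probability theory. Small jumps of a Lévy process can be replaced approximately by simpler processes [13,14], and state-dependent jump rates can be used to match prescribed distributions [15]. The construction below is exact and respects a lower bound on the size of a soft-gluon step.

Sec. 2 gives the kernel and proves its exactness and positivity. Sec. 3 treats the DIS fits and the TMD distributions. Sec. 4 summarizes the results and their limits.

## 2 Parton Branching TMDs with a compensated resolution scale

### 2.1 Evolution equation and unresolved remainder

We use the variables

$$
t=\ln\mu^2,\qquad y=\ln\frac1x,\qquad u=\ln\frac1z,\qquad \epsilon=-\ln\Big(1-\frac{q_0}{\mu}\Big),
$$

with $\mu\ge\mu_0>q_0$. A branching with step $u$ emits transverse momentum $q(u)=\mu(1-e^{-u})$, so $q\ge q_0$ means $u\ge\epsilon$.

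Let $P^R_{ab}$ be the real-emission splitting functions and put $\nu_{ab}(u)=z^2P^R_{ab}(z)$. The coupling may be $\alpha_s(\mu^2)$ or $\alpha_s(\max(q^2,q_c^2))$. Let $\mathcal A_a$ be $x^2$ times the TMD, normalized so that $F_a=\int d^2k\,\mathcal A_a=x^2f_a$. Both vanish for $y<0$. The cutoff-free PB equation [1] is

$$
\partial_t\mathcal A_a(y,k)=\sum_b\int_0^\infty du\,\Big[\nu_{ab}(u)\big\langle\mathcal A_b(y-u,k+q(u))\big\rangle-\nu_{ba}(u)\mathcal A_a(y,k)\Big], \tag{1}
$$

where the brackets denote the azimuthal average.

At any fixed order the only non-integrable singularity is the soft-gluon pole $\nu_{bb}\simeq k_b/u$. We assume $k_b>0$ and $\nu_{bb}\ge0$ for $u<\epsilon$. This holds at LO, and beyond LO it only requires that the corrections do not reverse the sign of the diagonal kernels in the unresolved region. Beyond NLO, our statements refer to evolution between the discontinuous flavour-matching steps.

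**Signs.** Higher-order kernels and fitted inputs can be negative. As in a weighted Monte Carlo, we replace each flavour by two states $(a,\pm)$, whose difference is the physical density. The positive part of $\nu_{ab}$ preserves the sign label, and the modulus $\nu^-_{ab}$ of its negative part flips it. The difference obeys Eq. (1) provided each state receives the additional term $\rho_b\mathcal A_b$, with $\rho_b=2\sum_a\int\nu^-_{ab}\,du$.

From now on indices run over these states, and $\nu\ge0$. At LO, $\rho=0$.

**The cut.** We impose $u\ge\epsilon$ on the flavour-diagonal channels, which contain the soft gluons. The flavour-changing channels have finite rates and are left uncut, unlike in [4,5]. Sec. 2.4 explains why.

Define $R_{bb}=\nu_{bb}\Theta(u-\epsilon)$, $R_{ab}=\nu_{ab}$ for $a\ne b$, and $\Gamma_b=\sum_a\int R_{ab}\,du$. Kernels act by convolution in $y$. Integrating Eq. (1) over $k$ gives

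$$
\partial_tF=(R-\Gamma+\rho+U)F, \tag{2}
$$

$$
(UF)_b(y)=\int_0^\epsilon du\,\nu_{bb}(u)\,[F_b(y-u)-F_b(y)]=-(T_b*F_b')(y). \tag{3}
$$

Here $T_b(u)=\int_u^\epsilon\nu_{bb}$ on $(0,\epsilon)$ and $T_b=0$ elsewhere. Its integral is $m_b=\int_0^\epsilon u\,\nu_{bb}\,du$. A dynamical resolution scale drops $U$. Since $m_b\simeq k_bq_0/\mu$, the omitted term is linear in $q_0/\mu$.

Eq. (2) describes a chain with non-negative rates, weighted by $\exp\int\rho$. Its propagator $E(t,s)$ is therefore a matrix of convolutions with non-negative measures on $[0,\infty)$. The total mass of each column is at most $\mathcal N(t)/\mathcal N(s)$, where

$$
\mathcal N(t)=\exp\int_{t_0}^t\max_b\rho_b\,ds .
$$

**Inputs.** Call the input *admissible* if, in each state:

- $F_b\ge0$ is absolutely continuous, $F_b(0)=0$, and $F_b$ and $F_b'$ are integrable;
- $e^{\kappa y}F_b(y)$ is non-decreasing, for some common $\kappa>0$.

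Convolution with non-negative measures preserves these properties, so they hold at all later scales. Any input for $xf$ made of finitely many terms $\pm x^B(1-x)^C$, with $B>-1$ and $C>0$, is admissible. This includes the parameterizations of [3–6].

Following [9], we consider the ratio of the unresolved term to the density, set to zero where the density vanishes. Admissibility gives $F_b(y-u)\le e^{\kappa u}F_b(y)$, and hence

$$
W_b(y)\equiv\frac{(UF)_b(y)}{F_b(y)}\le\omega_b\equiv\int_0^\epsilon du\,\nu_{bb}(u)\,(e^{\kappa u}-1). \tag{4}
$$

By Eq. (3), $W_bF_b$ is integrable in $y$.

### 2.2 The compensated kernel

A *profile* is a matrix of functions $\varphi_{ab}(v,t)\ge0$ with the following properties, uniformly on the range of scales considered:

- $\sum_a\int\varphi_{ab}\,dv=1$ and $\sum_a\int\varphi_{ab}e^{-v}dv\le\theta<1$;
- the flavour-diagonal entries vanish for $v<\epsilon$;
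- $\psi_{ab}=-(T_b*\varphi_{ab})'$ is a function with bounded $L^1$ norm.

The last property implies $\int\psi_{ab}\,dv=0$. An example is $\varphi_{ab}=\delta_{ab}\,p(v/\epsilon)/\epsilon$, with $p$ a smooth probability density supported in $[1,2]$.

Write $\Phi$ for convolution with $\varphi$, so that $\Phi U$ is convolution with $\psi$. For a parent in state $b$ at position $y$, define

$$
K_{ab}(y,v)=R_{ab}(v)+\psi_{ab}(v)-\varphi_{ab}(v)W_b(y),\qquad\text{that is,}\qquad K=R+\Phi\,(U-W). \tag{5}
$$

The flavour-diagonal entries of $K$ vanish for $v<\epsilon$, so no gluon is emitted below $q_0$. The total rate is

$$
\sum_a\int dv\,K_{ab}(y,v)=\Gamma_b-W_b(y). \tag{6}
$$

For a smooth profile the correction can be written as

$$
K_{ab}-R_{ab}=\int_0^\epsilon du\,\nu_{bb}(u)\Big[\varphi_{ab}(v-u)-\varphi_{ab}(v)\frac{F_b(y-u)}{F_b(y)}\Big].
$$

It merges an unresolved step and a subsequent resolved step into one resolved step. The soft pole cancels between the two terms.

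The Sudakov form factor follows from Eq. (6) by unitarity:

$$
\hat\Delta_a(y;t,s)=\exp\Big[-\int_s^t dt'\,\big(\Gamma_a-\rho_a-W_a(y)\big)\Big].
$$

Here $\Gamma_a-\rho_a$ is the usual resolvable rate. The compensated PB equation is

$$
\begin{aligned}
\hat{\mathcal A}_a(y,k,t)={}&\hat\Delta_a(y;t,t_0)\,\mathcal A_a(y,k,t_0)\\
&+\sum_b\int_{t_0}^tds\,\hat\Delta_a(y;t,s)\int_0^y dv\,K_{ab}(y-v,v,s)\,\big\langle\hat{\mathcal A}_b(y-v,k+q(v),s)\big\rangle .
\end{aligned} \tag{7}
$$

**Theorem 1.** *For every $q_0<\mu_0$, every admissible input and every profile, the iterative solution of Eq. (7) converges, and*

$$
\int d^2k\,\hat{\mathcal A}_a(y,k,t)=F_a(y,t),
$$

*where $F$ is the cutoff-free solution of Eq. (2).*

*Proof.* By the definition of $W$, $(U-W)F=0$. Therefore

$$
KF=RF,\qquad KF-(\Gamma-\rho-W)F=(R-\Gamma+\rho+U)F=\partial_tF. \tag{8}
$$

So $F$ solves Eq. (7) integrated over $k$. It remains to prove convergence and uniqueness, although $W$ need not be bounded below.

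Multiply the unknown by $e^{-C(t-t_0)}$. The rate in the form factor becomes $\lambda_b=C+\Gamma_b-\rho_b-W_b$. From Eq. (5),

$$
\sum_a\int dv\,|K_{ab}|\,e^{-v}\le C_1+\theta|W_b|
$$

for a constant $C_1$. Eq. (4) gives $|W_b|\le2\omega_b-W_b$ and $W_b\le\omega_b$. Fix $\theta'\in(\theta,1)$. For $C$ large enough, $\lambda_b\ge1$ and $C_1+\theta|W_b|\le\theta'\lambda_b$.

Use the norm

$$
\|Z\|_*=\sum_b\int dt\,dy\;e^{-y}\lambda_b|Z_b|,
$$

with an additional integral over $k$ for TMDs. Since $\int_s^\infty dt\,\lambda(t)\exp(-\int_s^t\lambda)\le1$, the first term of Eq. (7) has finite norm. For the same reason, the integral operator in the second term has norm at most $\theta'$.

The iteration thus converges to the only solution of finite norm, and the same is true of the integrated equation. Since $F$ and $WF$ are integrable, $F$ has finite norm and is that solution. ∎

Eq. (8) also gives

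$$
\hat\Delta_a(y;t,s)\,\frac{F_a(y,s)}{F_a(y,t)}=\exp\Big[-\int_s^t dt'\,\frac{(RF)_a(y)}{F_a(y)}\Big]. \tag{9}
$$

The right side is the usual backward no-branching probability, Eq. (3.8) of [9].

For $K\ge0$, consider a backward shower that uses this probability and draws the parent from $K_{ab}(y-v,v)F_b(y-v)$. In the probability of a history the intermediate densities cancel, leaving the forward weight divided by the final density. The shower is therefore the exact reversal of Eq. (7), and it is consistent with the cutoff-free densities at every scale. It avoids the obstruction of [9] because the distribution of the resolved step has changed.

### 2.3 Positivity and locality

We use one standard fact [16]. For every $\tau\ge0$, the function $\exp[-\tau\int_0^\epsilon\nu_{bb}(1-e^{-Nu})du]$ is the Laplace transform of a probability measure on $[0,\infty)$. Integrating against $e^{-\lambda\tau}d\tau$ shows that, for $\lambda>0$, the operator $(\lambda-U_b)^{-1}$ is convolution with a non-negative measure $G_{b,\lambda}$ of mass $1/\lambda$.

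**Theorem 2.** *A non-negative kernel that obeys the cut, reproduces $F$ and keeps the usual backward no-branching probability exists if and only if*

$$
W_b(y,t)\le\Gamma_b(t) \tag{10}
$$

*for all $b$ and almost all $y,t$. When this holds, one may take*

$$
\varphi_{ab}=R_{ab}*G_{b,\Gamma_b},\qquad K_{ab}(y,v)=\varphi_{ab}(v)\,[\Gamma_b-W_b(y)]. \tag{11}
$$

*Proof.* Let $K\ge0$ be such a kernel, with total rate $\Lambda_b(y)$. Keeping the backward probability means $KF=RF$. Reproducing $F$ means $\partial_tF=KF-\Lambda F+\rho F$. Comparison with Eq. (2) gives $\Lambda=\Gamma-W$, which must be non-negative.

Conversely, take $\Phi=R(\Gamma-U)^{-1}$. Its entries are non-negative and its columns have mass one. It inherits the cut from $R$, and its $e^{-v}$ moment is at most $\sum_a\int R_{ab}e^{-v}dv/\Gamma_b<1$. Moreover, $\Phi U=\Phi\Gamma-R$ has an integrable kernel. So $\Phi$ is a profile, and Eq. (5) reduces to Eq. (11). ∎

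This profile changes the kernel at all $v$. At larger scales the change can be localized near the cutoff.

**Theorem 3.** *Fix $b$ and $t$, and suppose that some $\bar v>\epsilon$ satisfies*

$$
\int_\epsilon^{\bar v}dv\,(\bar v-v)\,\nu_{bb}(v)\ge m_b+\omega_b(\bar v-\epsilon). \tag{12}
$$

*Then there is a diagonal profile, supported in $[\epsilon,V]$ with $V\le\bar v$, for which $K_{bb}\ge0$. The off-diagonal kernels are unchanged, and $K_{bb}=R_{bb}$ outside*

$$
q_0\le q\le(1+V/\epsilon)\,q_0 . \tag{13}
$$

*A suitable $\bar v$ exists whenever $\omega_b<\Gamma_{bb}\equiv\int_\epsilon^\infty\nu_{bb}\,dv$.*

*Proof.* We drop the index $b$. Put $\eta=G_\omega*R$ and $I(v)=\int_0^v\eta$. The function $\eta$ is bounded and non-negative, vanishes below $\epsilon$, and solves

$$
\omega\eta+(T*\eta)'=R .
$$

Integrating twice and using that $I$ is non-decreasing gives

$$
\int_\epsilon^{\bar v}(\bar v-v)\,\nu\,dv=\omega\int_\epsilon^{\bar v}I\,dv+(T*I)(\bar v)\le[\omega(\bar v-\epsilon)+m]\,I(\bar v).
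$$

By Eq. (12), $I(\bar v)\ge1$. Choose $V$ with $I(V)=1$ and set $\varphi=\eta\,\Theta(V-v)$.

The function $T*\varphi$ is continuous, so $\psi=-(T*\varphi)'$ has no delta term. For $v<V$ the truncation has no effect, and $\psi=\omega\varphi-R$. For $v>V$, $\psi=\int_0^\epsilon\nu(u)\varphi(v-u)\,du\ge0$. This has the finite integral $(T*\varphi)(V)$ and vanishes beyond $V+\epsilon$. Hence

$$
K(y,v)=\begin{cases}[\omega-W(y)]\,\varphi(v),& v<V,\\ R(v)+\psi(v),& v>V,\end{cases}
$$

which is non-negative by Eq. (4). Since $\int\psi=0$ and $\psi\ge-R$, we also have

$$
\int|\psi|\,dv\le2\int_\epsilon^V\nu\,dv . \tag{14}
$$

Concavity of $q(v)$ gives $q(V+\epsilon)\le(1+V/\epsilon)q_0$, which proves Eq. (13). Finally, the left side of Eq. (12) has asymptotic slope $\Gamma_{bb}$ in $\bar v$, while the right side has slope $\omega$. ∎

**Large scales.** At any fixed order, Eq. (12) holds once $\mu/q_0$ is large enough. To see this, put $\bar v=r\epsilon$ and let $\epsilon\to0$. The last term in Eq. (12) is then of relative order $\epsilon$.

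For $\alpha_s(\mu^2)$ the condition tends to $r\ln r-r+1\ge1$, which holds strictly for every $r>e$. The window (13) therefore ends asymptotically at or below $(1+e)q_0\approx3.7\,q_0$.

For a coupling that depends on $q$, the condition tends to

$$
\int_{q_0}^{rq_0}\frac{dq}{q}\,(rq_0-q)\,k_b(q)\ge\int_0^{q_0}dq\,k_b(q).
$$

The left side grows without bound in $r$, so this holds strictly for a finite $r$ independent of $\mu$.

**Explicit ranges at LO.** Take $\alpha_s(\mu^2)$ and $\kappa=2$, which means that the input number densities are non-increasing in $x$. Then $\omega_b=\int_{z_m}^1dz\,(1/z-z)P^R_{bb}$. With $\bar\alpha=\alpha_s/2\pi$, the LO splitting functions give

$$
\begin{aligned}
\frac{\Gamma_{qq}-\omega_q}{C_F\bar\alpha}&=\ln\frac{z_m}{(1-z_m)^2}-z_m-\frac{11}6,\\
\frac{\Gamma_{gg}-\omega_g}{2C_A\bar\alpha}&=-\ln[z_m(1-z_m)]-\frac1{z_m}+z_m-\frac{z_m^2}2-\frac5{12}.
\end{aligned} \tag{15}
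$$

Both expressions increase with $z_m$. At $z_m=4/5$ they equal 0.36 and 0.65. Thus Theorem 3 applies for $\mu\ge5q_0$.

Replacing $\Gamma_{bb}$ by $\Gamma_b$ adds $4/3$ to the first line and $n_f/18$ to the second. At $z_m=5/8$ and $n_f=3$ the results are 0.37 and 0.03. Thus Eq. (10) holds for $\mu\ge8q_0/3$ and $n_f\ge3$. For $q_0=0.5$ GeV this covers the entire evolution from $\mu_0^2=1.9\ \mathrm{GeV}^2$.

### 2.4 Two necessary features

**The kernel must depend on $x$.** Suppose that it does not, and that $\int dt\,dv\,|K|$ is finite. The vector of moments $\tilde F(N)=\int e^{-Ny}F\,dy$ then evolves with a matrix whose integrated norm is bounded uniformly in $N\ge0$. Hence

$$
|\tilde F(N,t)|\ge e^{-C}|\tilde F(N,t_0)|.
$$

In Eq. (2) the matrix is a uniformly bounded part minus the diagonal matrix $\ell_b(N)=\int_0^\epsilon\nu_{bb}(1-e^{-Nu})du$. Hence

$$
|\tilde F(N,t)|\le\exp\Big(C'-\int_{t_0}^t\min_b\ell_b(N)\,ds\Big)\,|\tilde F(N,t_0)|.
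$$

Since $\ell_b(N)\to\infty$, the two bounds are incompatible at large $N$. No non-zero input can therefore be evolved exactly by an $x$-independent kernel of finite rate, even to a single later scale.

**Heavy-flavour production must be exempt from the cut.** If every channel is cut, no branching below the scale $\mu$ produces a parton with $x>z_m(\mu)$. A flavour that starts from zero at its threshold then remains zero in this region, whatever the kernel. The cutoff-free density does not.

## 3 Fits and TMDs with the compensated kernel

### 3.1 DIS fits

By Theorem 1, the collinear densities of the compensated evolution are independent of $q_0$. With unchanged coefficient functions, so are all inclusive DIS cross sections. The $\chi^2$ is the same function of the input parameters as in the cutoff-free fit, with the same minimum and the same Hessian.

The proof is unchanged if $\nu$ is set to zero above a fixed $z_M$, such as the value $0.99999$ used in [6]. It therefore applies to the two NLO sets of that paper. Set 1 uses $\alpha_s(\mu^2)$ and has $\chi^2=1363.4$. Set 2 uses $\alpha_s(\max(q^2,q_c^2))$ with $q_c=1$ GeV and has $\chi^2=1369.8$. Both have 1131 degrees of freedom.

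| $\chi^2/\mathrm{d.o.f.}$ | $q_0=0.5$ GeV | $q_0=1.0$ GeV | $q_0=1.2$ GeV |
|---|---|---|---|
| Dynamical resolution scale [5] | 1.26 | 1.37 | 1.45 |
| Compensated kernel, Set 1 or Set 2 | 1.21 | 1.21 | 1.21 |

The second row is the published value of [6], transferred by Theorem 1. No new fit has been run. For Set 2 with $q_0=1.2$ GeV, the compensated evolution starts from the evolved input at $\mu^2=1.9\ \mathrm{GeV}^2$, which is below all the fitted data.

The two publications differ in some settings, including $q_c$, $\mu_0$ and the quoted lower limit in $x$. The closest comparison has $q_0=q_c=1$ GeV and $\mu_0^2=1.9\ \mathrm{GeV}^2$. For this choice the appendix of [6] gives $\chi^2=1402.4$, or 1.24 per degree of freedom, against 1.37 in [5].

The fitted inputs in Table 2 of [6] are admissible with $\kappa=2$, once the negative gluon term is assigned to the state $(g,-)$. Each term of $f_a$ is proportional to $x^{B-1}(1-x)^Cp(x)$. Its logarithmic derivative with respect to $\ln x$ is at most

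- $B-1$ for $p=1$;
- $B$ for $p=1+Dx$;
- $B-1+(\sqrt E-C)x$ for $p=1+Ex^2$.

These bounds are negative for all the tabulated parameters of both sets.

### 3.2 Transverse momentum distributions

Let $\mathsf A(y,t)$ and $\hat{\mathsf A}(y,t)$ be the Fourier transforms at impact parameter $b_T$ of the solutions of Eqs. (1) and (7), with the same input. They coincide at $b_T=0$. To bound their difference elsewhere, assume that the following hold with a constant $c$ at all scales of the evolution.

1. The kernels satisfy $\sum_a\int[\min(v,1)\nu_{ab}+|\psi_{ab}|]\,dv\le c$ and $u\nu_{bb}\le c$ for $u\le\epsilon$. Also $\kappa\le c$ and $\epsilon\le c\,q_0/\mu$.
2. $K\ge0$, and for $\mu>c\,q_0$ the profile is that of Theorem 3, with $V\le c\,\epsilon$.
3. The input TMD is admissible, azimuthally symmetric and non-negative in each state. It satisfies $\sum_a\int(F_a+F_a'^2/F_a)\,dy\le c$ and $\sum_a\int dy\,d^2k\,k^4\mathcal A_a\le c\,\mu_0^4$.

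Conditions 1 and 2 follow from Sec. 2.3 for a bounded coupling, provided Eq. (10) holds at the low scales. Condition 3 holds for a Gaussian intrinsic transverse momentum and large-$x$ exponents $C>1$.

**Theorem 4.** *Let $g_a(y)$ be test functions, and let $\|g\|$ be the largest of the suprema of $|g_a|$, $|g_a'|$ and $|g_a''|$. For all $b_T$,*

$$
\Big|\sum_a\int dy\,g_a\,(\hat{\mathsf A}_a-\mathsf A_a)\Big|\le C\,\|g\|\,\mathcal N(t)\;q_0^2b_T^2\,\ln\frac{\mu^2}{\mu_0^2}, \tag{16}
$$

*where $C$ depends only on $c$.*

*Proof.* In this proof, integrals over $y$ include the sum over states, and $C$ denotes constants that depend only on $c$.

*Step 1: the size of $W$.* Write $F=EF_0$, so that $F'=EF_0'$. The Cauchy–Schwarz inequality gives $F'^2\le F\cdot E(F_0'^2/F_0)$. Hence $\int(F+F'^2/F)\,dy\le c\,\mathcal N$.

Applying the same inequality to Eq. (3) gives $(WF)^2\le(T*F)\,(T*(F'^2/F))$. Also $T*F\le me^{\kappa\epsilon}F$ and $m\le c\,\epsilon$. Therefore

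$$
\int W^2F\,dy\le C\epsilon^2\mathcal N . \tag{17}
$$

*Step 2: transverse moments.* Let $M_j(y)=\int d^2k\,k^j\hat{\mathcal A}$ and $B=\mathcal N^{-1}\int M_4\,dy$. Positivity and Theorem 1 give $M_2^2\le FM_4$.

On azimuthal average, a branching increases $k^4$ by $4k^2q^2+q^4$. Condition 1 gives

$$
\sum_a\int K_{ab}\,q^j\,dv\le C\mu^j(1+|W_b|),\qquad j=2,4 .
$$

Using Eq. (17) and the Cauchy–Schwarz inequality, we obtain

$$
\partial_tB\le C(\mu^2B^{1/2}+\mu^4),\qquad\text{so}\qquad B\le C\mu^4 .
$$

This estimate applies first to the partial sums of the iteration, whose moments are finite, and then to their monotone limit.

Put $X=\hat{\mathsf A}-F$. Since $|1-J_0(b_Tk)|\le b_T^2k^2/4$, we have $|X|\le b_T^2M_2/4$. Using Eq. (17) once more,

$$
\int(\epsilon+|W|)\,|X|\,dy\le C\epsilon\,\mu^2b_T^2\,\mathcal N . \tag{18}
$$

*Step 3: the two generators.* In $b_T$ space each real-emission kernel is multiplied by $J(v)=J_0(b_Tq(v))$. Let $[h]$ denote convolution with $h$, and let $\nu^U$ be the diagonal matrix $\nu_{bb}\Theta(\epsilon-v)$. The generators of $\hat{\mathsf A}$ and $\mathsf A$ differ by

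$$
(\Phi-1)(U-W)+D,\qquad D=[\psi(J-1)]-[\varphi(J-1)]W-[\nu^U(J-1)].
$$

Since $(U-W)F=0$, Duhamel's formula gives

$$
\int g\,(\hat{\mathsf A}-\mathsf A)\,dy=\int_{t_0}^tds\int g_s\,\big\{(\Phi-1)(U-W)X+D\hat{\mathsf A}\big\}\,dy . \tag{19}
$$

Here $g_s$ is $g$ transported back to the scale $s$ by the cutoff-free propagator. That propagator commutes with $\partial_y$ and is bounded in modulus by $E$. Hence $\|g_s\|\le\|g\|\,\mathcal N(t)/\mathcal N(s)$.

*Step 4: the two terms.* All quantities are now taken at the scale $s$. Let $h=(\Phi-1)^\dagger g_s$. Then

$$
|h|,\ |h'|\le C\epsilon\|g_s\| .
$$

For $\mu>cq_0$ this follows from $V\le c\,\epsilon$. For $\mu\le cq_0$ it follows from $\epsilon\ge1/c$.

Moreover, $|U^\dagger h|\le m\sup|h'|$. By Eq. (18), the first term in Eq. (19) is at most

$$
C\|g_s\|\,\epsilon^2\mu^2b_T^2\,\mathcal N(s)\le C\|g_s\|\,q_0^2b_T^2\,\mathcal N(s).
$$

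All kernels in $D$ are supported at $q\le Cq_0$, and $\int\nu^Uq^2\,dv\le Cq_0^2$. Since $|\hat{\mathsf A}|\le F$,

$$
\int|D\hat{\mathsf A}|\,dy\le Cq_0^2b_T^2\int(1+|W|)F\,dy\le Cq_0^2b_T^2\,\mathcal N(s).
$$

Integrating both bounds over $s$ proves Eq. (16). ∎

The test functions include all moments $g=x^N$ with $N\ge0$. The factor $\mathcal N$ equals one at LO. It remains bounded as $\mu\to\infty$ for $\alpha_s(\mu^2)$, because $\rho=O(\alpha_s^2)$.

The compensated TMD thus shares the perturbative logarithmic structure of the cutoff-free TMD, up to a quadratic power correction. The uncorrected dynamical TMD already differs from it at $b_T=0$, at first order in $q_0$.

## 4 Summary and outlook

The dependence of inclusive PB fits on the dynamical soft-gluon resolution scale can be removed exactly. With the kernel (5), no gluon is emitted below $q_0$ and the integrated TMD equals the cutoff-free density. The NLO fit quality is then that of the fixed-resolution fit for every $q_0$. With $\alpha_s(\mu^2)$, the densities obey DGLAP evolution, so existing $\overline{\mathrm{MS}}$ densities and hard cross sections can be used without modification.

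The result has three limits.

- The kernel depends on $x$ and on the input, and flavour-changing branchings are left uncut. Sec. 2.4 shows that the $x$ dependence, and the exemption at least for heavy-flavour production, are necessary for exactness.
- Exactness holds for every $q_0<\mu_0$, but non-negative rates require Eq. (10). This is proved at any order for sufficiently large $\mu/q_0$, with explicit thresholds only at LO. For $q_0\gtrsim1$ GeV near the starting scale, additional negative weights are not excluded.
- The term of order $q_0^2b_T^2$ need not be small at the lowest transverse momenta, so the intrinsic transverse momentum should be refitted.

A natural next step is a Monte Carlo implementation and a comparison with Drell–Yan spectra. There $q_0$ could be varied with the collinear densities held fixed, which would separate its effect on transverse momentum from its effect on the DIS fit.

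## References

[1] F. Hautmann, H. Jung, A. Lelek, V. Radescu and R. Žlebčík, Phys. Lett. B 772 (2017) 446, arXiv:1704.01757; JHEP 01 (2018) 070, arXiv:1708.03279.

[2] F. Hautmann, L. Keersmaekers, A. Lelek and A. M. van Kampen, Nucl. Phys. B 949 (2019) 114795, arXiv:1908.08524.

[3] H1 and ZEUS Collaborations, Eur. Phys. J. C 75 (2015) 580, arXiv:1506.06042.

[4] S. Sadeghi Barzani, *PB TMD fits at NLO with dynamical resolution scale*, arXiv:2207.13519.

[5] F. Hautmann, L. Keersmaekers, A. Lelek, S. Sadeghi Barzani and S. Taheri Monfared, JHEP 06 (2025) 192, arXiv:2502.19380.

[6] A. Bermudez Martinez et al., Phys. Rev. D 99 (2019) 074008, arXiv:1804.11152.

[7] A. Bermudez Martinez et al., Phys. Lett. B 868 (2025) 139762, arXiv:2412.21116.

[8] A. Ben Mahmoud, F. Hautmann and A. Lelek, arXiv:2611.40121.

[9] S. Frixione and B. R. Webber, JHEP 03 (2024) 150, arXiv:2309.15587.

[10] Z. Nagy and D. E. Soper, Phys. Rev. D 102 (2020) 014025, arXiv:2002.04125.

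[11] M. Mendizabal, F. Guzman, H. Jung and S. Taheri Monfared, Eur. Phys. J. C 84 (2024) 1299, arXiv:2309.11802.

[12] H. Jung, L. Lönnblad, M. Mendizabal and S. Taheri Monfared, Eur. Phys. J. C 85 (2025) 870, arXiv:2504.10243.

[13] S. Asmussen and J. Rosiński, J. Appl. Probab. 38 (2001) 482.

[14] A. Kohatsu-Higa, S. Ortiz-Latorre and P. Tankov, Math. Comp. 83 (2014) 2293.

[15] D. Hobson, *Mimicking martingales*, arXiv:1505.03709.

[16] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996, Chapter III.
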